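\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

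\title[An area law for pure Higgs states]{An area law for pure Higgs states on a compact Calabi--Yau threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct simply connected projective Calabi--Yau threefolds which carry at least $\exp(cn^2)$ rigid stable sheaves with Chern character $n\gamma+\gamma_0$. Each of these sheaves is a BPS state without angular momentum. The logarithm of the number of such states therefore grows at least quadratically in the charge, which is the order predicted by the Bekenstein--Hawking area law. For rigid sheaves counted by the size of their cohomology we prove a matching upper bound.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The cohomology of moduli spaces of stable sheaves on a Calabi--Yau threefold $X$ describes the Bogomolny--Prasad--Sommerfield (BPS) states of string theory on $X$, with the Chern character playing the role of the charge. If $X$ is compact, states of large charge are expected to form black holes. The horizon area is homogeneous of degree two in the charge. So when all charges are multiplied by $n$, the number of states should grow like $\exp(cn^2)$; see \cite{DM}. This is a surprising prediction about algebraic geometry, since the familiar moduli spaces of sheaves have far less cohomology. In this paper we prove a lower bound of this order for a family of threefolds with full $\operatorname{SU}(3)$ holonomy, using only states of angular momentum zero. We first state the results and then compare them with earlier work.

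\subsection{Statement of results}

We work over $\C$. A coherent sheaf $\cF$ is called \emph{rigid} if $\Ext^1(\cF,\cF)=0$, and \emph{stable} means torsion-free and slope stable. A rigid stable sheaf is an isolated reduced point of the moduli space of semistable sheaves.

Let $B$ and $Z$ be del Pezzo surfaces of degree four, let $Y\subset B\times Z$ be a general anticanonical hypersurface, and let $y_0\subset Z$ be a line. Then $Y$ contains exactly four curves of the form $\{b\}\times y_0$. We denote by $X$ the flop of $Y$ in these curves. It is a smooth, projective, simply connected Calabi--Yau threefold of Picard number $12$.

\begin{theorem}\label{main}
Let $B$, $Z$ and $Y$ be very general. There are an ample divisor $H$ on $X$ and classes $\gamma,\gamma_0\in H^{\rm even}(X,\Q)$ such that, for all sufficiently large $n$, the threefold $X$ carries at least
\[
2^{\binom{\lfloor n/2\rfloor}{2}}
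\]
pairwise non-isomorphic rigid $H$-stable sheaves with Chern character $n\gamma+\gamma_0$. Their rank is $25n$.
\end{theorem}

Neither $X$ nor $H$ depends on $n$. The space of BPS states of a given charge is the cohomology of the moduli space with coefficients in a perverse sheaf of vanishing cycles \cite{BBDJS}, and the angular momentum $J$ is given by the Lefschetz action. An isolated reduced point contributes a one-dimensional summand in the middle degree, on which this action is trivial. It is thus a state with $J=0$, also called a \emph{pure Higgs state}. Writing $b_0(\gamma)$ for the number of such states of charge $\gamma$, we obtain:

\begin{corollary}\label{higgs}
With $X$, $H$, $\gamma$ and $\gamma_0$ as in Theorem \ref{main}, we have
\[
\log b_0(n\gamma+\gamma_0)\geq \frac{\log 2}{8}\,n^2-O(n).
\]
The same bound holds for the logarithm of the number of connected components of the moduli space.
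\end{corollary}

To state a two-sided result, we fix a very ample line bundle $\cO(1)$ and measure the size of a sheaf by
\[
\|\cF\|:=\sum_{i=0}^3\sum_{j=0}^3 h^i(X,\cF(j)).
\]
Up to bounded factors this does not depend on $\cO(1)$, and it bounds the Chern character (see Section \ref{upper}). Let $R_X(n)$ be the number of isomorphism classes of rigid $H$-stable sheaves with $\|\cF\|\leq n$.

\begin{theorem}\label{twosided}
With $X$ and $H$ as in Theorem \ref{main}, there are constants $c,c'>0$ such that for all large $n$
\[
c\,n^2\leq \log R_X(n)\leq c'\,n^2 .
\]
The upper bound holds on every smooth projective threefold, and it does not require stability.
\end{theorem}

\begin{remark}
These results concern the number of states and not the signed index. Each of our sheaves contributes $+1$ to the Donaldson--Thomas invariant, but we do not exclude cancellation by other components of the moduli space. Moreover we obtain the order of growth in the area law and not its constant. Our construction needs several independent divisor classes, so it does not apply to the quintic.
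\end{remark}

\subsection{Motivation: Pure Higgs states and the area law}

States with $J=0$ are the natural candidates for the microstates of a single black hole \cite{Bena}. Bringmann and Manschot \cite{BM} determined their number asymptotically for the Hilbert scheme of $n$ points on a regular surface with Euler number $\chi$; uniform versions of their asymptotics are due to Bringmann and Dousse \cite{BD}. The logarithm of this number is asymptotic to $\pi\sqrt{2\chi n/3}$. On a K3 surface the same formula covers higher rank, since the smooth moduli spaces with Chern character of size $n$ are deformations of Hilbert schemes of $O(n^2)$ points. It gives only $\exp(O(n))$ states.

Bringmann and Manschot contrast their result with the behavior of cyclic quivers with a generic potential, and ask about the meaning of the difference. For these quivers, Denef and Moore \cite{DM} and Bena, Berkooz, de Boer, El-Showk and Van den Bleeken \cite{Bena} found a number of pure Higgs states which is exponential in the number of arrows. As the number of arrows is quadratic in the charges, this is the growth that the area law requires. However, a generic potential depends on more and more parameters as the charges grow, while a Calabi--Yau threefold has a fixed number of moduli. Genericity can therefore not be assumed in geometry. Theorem \ref{main} shows that growth of this order does occur on a fixed threefold.

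For $K3\times T^2$ and $T^6$, where there is more supersymmetry, the area law follows from explicit automorphic generating functions; see \cite{Sen}. For holonomy $\operatorname{SU}(3)$ there is the physical derivation of Maldacena, Strominger and Witten \cite{MSW}, in which one charge is much larger than the others, and there is numerical evidence for five-dimensional black holes \cite{HKMT,AKP}. We know of no earlier proof that a fixed threefold of this kind has $\exp(cn^2)$ BPS states of charge $O(n)$. Moduli spaces with arbitrarily many connected components are known, for example on varying surfaces \cite{CHK}. The issue here is the rate of growth.

Our substitute for a generic potential comes from Schubert calculus. By theorems of Eisenbud and Harris \cite{EH} and of Mukhin, Tarasov and Varchenko \cite{MTV}, the flags defined by orders of vanishing at five general points of $\PP^1$ behave like generic flags, in spaces of polynomials of every degree. Five parameters thus suffice for all $n$. We choose a Schubert problem with $\exp(cn^2)$ solutions and turn each solution into a rigid stable sheaf.

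In Section \ref{schubert} we study this Schubert problem, and in Section \ref{threefold} we locate it in the geometry of $X$. Section \ref{sheaves} contains the proof of Theorem \ref{main} and Section \ref{upper} the proof of Theorem \ref{twosided}.

\section{Relation to Schubert calculus}\label{schubert}

From now on $n\geq 1$, the indices $i,j$ run through $1,\dots,5$ unless stated otherwise, and
\[
k:=19n+4,\qquad r:=25n,\qquad W:=H^0(\PP^1,\cO(2k))=\C[\xi]_{\leq 2k}.
\]
Let $U_1,\dots,U_5\subset W$ be subspaces of dimension $k+1$. For $0\leq v\leq 2k+1$ and $\rho_1,\dots,\rho_5\geq 0$ we consider the scheme-theoretic intersection of Schubert varieties
\[
\Sigma(v;\rho):=\{V\in\Gr(v,W)\ :\ \dim(V\cap U_i)\geq\rho_i\ \text{ for all } i\}.
\]
When it is a proper non-empty subvariety, the $i$th Schubert variety belongs to the rectangle with $\rho_i$ rows and $k-v+\rho_i$ columns. We are mainly interested in
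\[
\Sigma_n:=\Sigma(20n;\,9n,9n,9n,9n,9n).
\]
Here each of the five conditions has codimension $9n(8n+4)$, and these add up to the dimension $20n(18n+9)$ of the Grassmannian. We call the tuple $(U_i)$ \emph{good} if:
\begin{enumerate}
\item[(a)] $\Sigma(v;\rho)$ is empty whenever $\sum_i\rho_i(k-v+\rho_i)>v(2k+1-v)$;
\item[(b)] $\Sigma_n$ is finite and reduced.
\end{enumerate}
Since Grassmannians are proper, this is a Zariski open condition. It is invariant under the automorphisms of $\PP^1$.

\begin{proposition}[\cite{EH,MTV}]\label{osculating}
If $\xi_1,\dots,\xi_5\in\C$ are general, then the tuple $U_i=(\xi-\xi_i)^k\,\C[\xi]_{\leq k}$ is good.
\end{proposition}

\begin{proof}
By openness we may take the $\xi_i$ real and distinct. The Wronskian of $V\in\Sigma(v;\rho)$ is a non-zero polynomial of degree at most $v(2k+1-v)$, and it vanishes at $\xi_i$ to order at least $\rho_i(k-v+\rho_i)$. This argument from \cite{EH} gives (a). The transversality theorem of \cite{MTV} states that Schubert varieties for the flags of orders of vanishing at distinct real points meet transversally, if their codimensions add up to the dimension of the Grassmannian. This gives (b).
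\end{proof}

We next count the solutions.

\begin{lemma}\label{count}
If $(U_i)$ is good, then $\Sigma_n$ has at least $2^{\binom{\lfloor n/2\rfloor}{2}}$ points.
\end{lemma}

\begin{proof}
Put $u:=2n+1$. We write $s_\alpha$ for the Schur functions, $c_{\alpha\mu}^{\beta}$ for the Littlewood--Richardson coefficients, and $(a^b)$ for the partition with $b$ parts equal to $a$. Let $N(v;b_1,\dots,b_5)$ be the coefficient of $s_{((9u)^v)}$ in $\prod_i s_{((4u)^{b_i})}$. It is symmetric in the $b_i$, and by (b)
\[
|\Sigma_n|=N(20n;9n,9n,9n,9n,9n).
\]

We use a standard monotonicity. If $s_{\beta'}$ occurs in $\prod s_{\alpha_i'}$, then the coefficient of $s_{\beta\cup\beta'}$ in $\prod s_{\alpha_i\cup\alpha_i'}$ is at least the coefficient of $s_\beta$ in $\prod s_{\alpha_i}$. Here $\cup$ merges the parts of two partitions. Indeed, transposition turns $\cup$ into addition. By the Borel--Weil theorem the coefficients are then dimensions of spaces of invariant sections on a product of flag varieties, and multiplication by a non-zero invariant section is injective.

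Call a partition $\alpha=(\alpha_1,\dots,\alpha_{4m})$ \emph{balanced} if $\alpha_p+\alpha_{4m+1-p}=8u$ for all $p$. Then $\alpha$ contains the rectangle $\kappa=((4u)^{2m})$, and $\alpha/\kappa$ is the disconnected union of a partition $\mu\subset\kappa$ and its complementary partition $\mu^c$ in $\kappa$. Hence $c^{\alpha}_{\kappa\kappa}=\langle s_\mu s_{\mu^c},s_\kappa\rangle=1$. If $\beta-(u^{4m})$ is balanced, then it is the complement of $\beta$ in $((9u)^{4m})$. Therefore
\begin{equation}\label{middle}
N(4m;2m,2m,m,2m,2m)\geq c^{\beta}_{\alpha,((4u)^m)}
\end{equation}
whenever $\alpha$ and $\beta-(u^{4m})$ are balanced.

For $m=1$ take $\alpha=(6u,5u,3u,2u)$ and $\beta=(7u,6u,4u,3u)$. Pieri's rule gives $N(4;2,2,1,2,2)\geq1$. The five vectors obtained from $(4;2,2,1,2,2)$ by moving the entry $1$ add up to $(20;9,9,9,9,9)$. By monotonicity, $|\Sigma_n|$ is thus at least the left side of \eqref{middle} for every $m\leq n$.

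We choose $m:=\lfloor n/2\rfloor+1$, so that $4(m-1)<u$. Let
\[
\delta:=(2(m-1),2(m-3),\dots,-2(m-1)),\qquad \langle a\rangle:=((au)^m),\qquad [a]:=\langle a\rangle+\delta .
\]
The partitions
\[
\alpha=[6]\cup\langle5\rangle\cup\langle3\rangle\cup[2],\qquad
\beta=[8]\cup[5]\cup\langle5\rangle\cup[2]
\]
are admissible in \eqref{middle}. By monotonicity we get a lower bound if we delete the common parts $\langle5\rangle$ and $[2]$. The remaining skew shape is the disconnected union of $[8]/[6]$ and of $[5]/\langle3\rangle$, which is a translate of $[2]$. Since $[2]$ is its own complement in $\langle4\rangle$, we find
\[
|\Sigma_n|\geq\big\langle s_{[8]/[6]}\,s_{[2]},\,s_{\langle4\rangle}\big\rangle=c^{[8]}_{[6],[2]}=c^{\delta}_{\delta\delta},
\]
where the last number is a tensor product multiplicity for $\operatorname{GL}_m$.

By \cite{KT}, $c^\delta_{\delta\delta}$ counts hives. These are the integer labelings of the lattice points of the triangle $x+y+z=m$, $x,y,z\geq0$, which vanish at the corners, have successive differences $\delta$ along each side, and satisfy one inequality for each unit rhombus: the labels at the obtuse vertices have at least the same sum as those at the acute vertices. The labeling $2(xy+yz+zx)$ has the right boundary values and satisfies each inequality with a margin of $2$. We may therefore add $0$ or $1$ independently at each of the $\binom{m-1}{2}$ interior points.
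\end{proof}

The next lemma supplies both the rigidity and the stability of our sheaves. The points of $\Sigma_n$ are subrepresentations of a representation of the five-subspace quiver, and the idea of deducing stability from a dimension count for smaller subrepresentations is familiar from \cite{Schofield,Belkale}. We need it with an explicit margin.

\begin{lemma}\label{linear}
Let $(U_i)$ be good and $V\in\Sigma_n$. Put $V_i:=V\cap U_i$, let $R$ be the kernel of the sum map $\bigoplus_iV_i\to V$, and let $\pr_i:R\to V_i$ be the projections.
\begin{enumerate}
\item We have $\dim V_i=9n$, $\sum_iV_i=V$ and $\dim R=r$.
\item The restriction map $\Hom(V,W/V)\to\bigoplus_i\Hom\big(V_i,W/(V+U_i)\big)$ is bijective.
\item For every subspace $R'\subset R$ of dimension $\ell$,
\begin{equation}\label{margin}
\sum_i\dim\pr_i(R')\geq\frac{9\ell}{5}+\frac{\ell(r-\ell)}{9r}.
\end{equation}
In particular each $\pr_i$ is surjective.
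\end{enumerate}
\end{lemma}

\begin{proof}
Condition (a) excludes $\dim V_i>9n$. Every subspace of dimension $20n$ which contains $\sum_iV_i$ lies in the finite set $\Sigma_n$, so $\sum_iV_i=V$. This proves (1). The kernel of the map in (2) is the tangent space of $\Sigma_n$ at $V$, which vanishes by (b). Source and target have the same dimension, and (2) follows.

For (3), put $\rho_i:=\dim\pr_i(R')$ and $P:=\sum_i\rho_i$. The right side of \eqref{margin} increases with $\ell\in[0,r]$, so we may replace $R'$ by $R\cap\bigoplus_i\pr_i(R')$. Then $\sum_i\pr_i(R')\subset W$ has dimension $P-\ell$ and lies in $\Sigma(P-\ell;\rho)$. By (a) and the Cauchy--Schwarz inequality,
\[
(P-\ell)(2k+1-P+\ell)\geq P(k-P+\ell)+\frac{P^2}{5},
\]
that is, $(k+1+\ell)P-P^2/5\geq\ell(2k+1+\ell)$. Substituting $P=9\ell/5+\Delta$ and $k=19n+4$ gives
\[
\Big(k+1+\frac{7\ell}{25}\Big)\Delta\geq\frac{19}{125}\,\ell(r-\ell)+\frac{\Delta^2}{5}.
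\]
The factor on the left is at most $26n+5\leq 31r/25$. Hence $\Delta\geq\frac{19}{155}\,\ell(r-\ell)/r$, which implies \eqref{margin}. For $R'=R$ we get $\sum_i\dim\pr_i(R)\geq45n$, and this is the last claim.
\end{proof}

\section{Geometry of the threefold}\label{threefold}

\subsection{Five ruled surfaces through one curve}

We write $B$ as the blow-up of $\PP^2$ in five general points $p_i$, with exceptional curves $e_i$. We write $Z$ in the same way, with exceptional curves $y_1,\dots,y_5$, so that $y_0$ is the strict transform of the conic through the five points. Thus $y_0\cdot y_j=1$. The divisors $-K_B$ and $-K_Z$ are very ample and have five sections each. The hypersurface $Y$ is given by a general element
\[
\Phi\in H^0(-K_B)\otimes H^0(-K_Z).
\]
It is smooth with trivial canonical bundle. By the Lefschetz theorem it is simply connected and has Picard number $12$.

For $j=0,\dots,5$, the restriction of $\Phi$ to the line $y_j$ is a general pencil in $|-K_B|$. So $D_j:=Y\cap(B\times y_j)$ is the blow-up of $B$ in the four base points of this pencil. In the same way $E_i:=Y\cap(e_i\times Z)$ is a blow-up of $Z$. Let $b=b_1,b_2,b_3,b_4$ be the base points for $j=0$. For general $\Phi$ they are not base points of the other five pencils, and no base point lies on an $e_i$.

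The curves $\Gamma_a:=\{b_a\}\times y_0$ are $(-1)$-curves on $D_0$, so their normal bundle in $Y$ is $\cO(-1)^2$. Let $Z\to\overline Z$ be the contraction of $y_0$ to a point $o$. The induced map $Y\to\overline Y\subset B\times\overline Z$ contracts exactly the $\Gamma_a$, to four nodes. Since $D_j\cdot\Gamma_a=1$ for $j\geq1$ and all $a$, the simultaneous flop $X\to\overline Y$ is projective. We denote the flopped curves by $C=C_1,C_2,C_3,C_4$, and the strict transforms of $D_1,\dots,D_5$ by $S_1,\dots,S_5$. The surfaces $E_i$ are not affected by the flop. Let $\pi:X\to B\to\PP^2$ be the projection and $h$ the pullback of a line.

\begin{lemma}\label{geometry}
The $S_j$ and $E_i$ are smooth rational surfaces with the following properties.
\begin{enumerate}
\item For $i\neq j$, the surfaces $S_i$ and $S_j$ meet transversally along $C_1\sqcup\dots\sqcup C_4$, and the $C_a$ are $(-1)$-curves on each $S_j$. The $E_i$ are disjoint from each other and from the $C_a$.
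\item The divisor $E_i$ cuts out a $(-1)$-curve $e_{ij}$ on $S_j$. There is a morphism $\varphi_j:S_j\to\PP^1$ whose general fiber $F_j$ is a smooth rational curve, and
\[
F_j\cdot C=2,\qquad F_j\cdot C_a=0\quad(a>1),\qquad F_j\cdot e_{ij}=\delta_{ij}.
\]
\item There is a very ample divisor $A$ on $X$ such that $\varepsilon:=A^2\cdot E_i$ does not depend on $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The blow-up of $\overline Y$ in its nodes dominates $Y$ and $X$, with exceptional divisors $\Gamma_a\times C_a$. The strict transforms of the disjoint surfaces $D_1,\dots,D_5$ meet $\Gamma_a\times C_a$ transversally in five different curves $\{{\rm pt}\}\times C_a$, and they map isomorphically to the $S_j$. This gives (1). It also shows that $S_j$ is the blow-up of $\PP^2$ in the $p_i$, the $b_a$, and the four base points $q_1,\dots,q_4$ of the $j$th pencil. The curve $e_{ij}$ lies over $p_i$, and $C_a$ lies over $b_a$.

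The $p_i$ and the $q_a$ are the nine base points of a general pencil of plane cubics, so any five of them are general. The point $b$ is a general point on a general member of this pencil. Blowing up only $b,p_j,q_1,\dots,q_4$ therefore gives a smooth cubic surface. Let $\varphi_j$ be the pullback to $S_j$ of the conic bundle $|-K-C|$ on this surface. It is given by the plane cubics through $p_j,q_1,\dots,q_4$ which are singular at $b$, and (2) follows.

For (3), let $L$ be ample on $\overline Z$. As $-S_1$ is ample over $\overline Y$, we can take for $A$ a multiple of $t(-K_B+L)-S_1$ with $t$ large. Then $A^2\cdot E_i$ is an intersection number on $e_i\times Z\cong\PP^1\times Z$ of classes which do not depend on $i$.
\end{proof}

\subsection{The associated Schubert problem}

We identify $C$ with $\PP^1$. Since $\varphi_j|_C$ has degree two, restriction to $C$ identifies
\begin{equation}\label{Uj}
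U_j:=H^0(S_j,\cO(kF_j))=H^0(\PP^1,\cO(k))
\end{equation}
with a subspace of $W=H^0(C,\cO(2k))$ of dimension $k+1$.

\begin{proposition}\label{good}
If $B$, $Z$ and $\Phi$ are very general, then the tuple \eqref{Uj} is good for every $n$.
\end{proposition}

\begin{proof}
The data $(B,Z,b,\Phi)$ vary in an irreducible family, because $\Phi|_{\{b\}\times y_0}=0$ is a linear condition of constant rank. As goodness is open, it suffices to find one good member for each $n$. We do this by degenerating to the situation of Proposition \ref{osculating}.

Sections of $-K_Z$ are sections of $-K_{\overline Z}$ which vanish at $o$. They are determined by their $2$-jets at $o$, since $-K_Z-2y_0$ is not effective, and by dimension every $2$-jet vanishing at $o$ occurs. In local coordinates $\eta_0,\eta_1$ at $o$ we can thus write
\[
\Phi=G_0\eta_0+G_1\eta_1+G_2\eta_0^2+2G_3\eta_0\eta_1+G_4\eta_1^2+O(\eta^3)
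\]
with general $G_0,\dots,G_4\in H^0(-K_B)$, and $G_0(b)=G_1(b)=0$. Let $z_j$ be the value of $z=\eta_1/\eta_0$ at $y_0\cap y_j$. The $z_j$ are the positions of the five blown-up points on their conic, so they are general.

Trivialize $-K_B$ near $b$, put $g_p:=G_p(b)$, and use $x_0=dG_0$, $x_1=dG_1$ as coordinates on $T_bB$. The projectivized tangent cone of $\overline Y$ at $(b,o)$ is the quadric
\[
\eta_0\,(x_0+g_2\eta_0+g_3\eta_1)+\eta_1\,(x_1+g_3\eta_0+g_4\eta_1)=0 .
\]
This is $\Gamma_1\times C$, with coordinate $z$ on $\Gamma_1$ and coordinate $\xi:=(x_1+g_3\eta_0+g_4\eta_1)/\eta_0$ on $C$. The curve $C\subset S_j$ corresponds to $z=z_j$. Hence the isomorphism $C\to\PP(T_bB)$ induced by $S_j\to B$ is
\begin{equation}\label{moebius}
(x_0:x_1)=\big(l_j(\xi):\xi-\xi_j\big),\qquad \xi_j:=g_3+g_4z_j,\quad l_j(\xi):=-z_j\xi-g_2-g_3z_j .
\end{equation}
Note that $g_4\neq0$ and $l_j(\xi_j)=-(g_2+2g_3z_j+g_4z_j^2)\neq0$. The tangent cones at $b$ of the cubics which define $\varphi_j$ form a base point free pencil $\Lambda_j$ of quadratic forms on $T_bB$. The space $U_j$ is spanned by the products of $k$ members of the pullback of $\Lambda_j$ under \eqref{moebius}.

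Now replace $G_1$ by $\tau G_1$ and let $\tau\to0$. For small $\tau\neq0$ the open conditions used in Lemma \ref{geometry} still hold, and $b$, $\xi_j$, $l_j$ do not change. In the fixed coordinates $x_0,x_1$, the map \eqref{moebius} becomes $(\tau l_j(\xi):\xi-\xi_j)$.

The $j$th pencil in $|-K_B|$ contains $G_0+\tau z_jG_1$. It tends to the pencil spanned by $G_0$ and a linear combination of $G_2,G_3,G_4$, which is non-trivial because $|-K_Z-y_0|$ is base point free. This limit is again a general pencil, and $b$ is a general point on its member $G_0=0$. So in the limit the six points $b,p_j,q_1,\dots,q_4$ are still general, and the direction $x_0=0$ at $b$ is general with respect to them. Thus $\Lambda_j$ tends to a base point free pencil. Such a pencil contains only two squares up to scaling, so the limit does not contain $x_0^2$. For small $\tau$, the pencil $\Lambda_j$ therefore has a basis
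\[
x_1^2+O(1)\,x_0^2,\qquad x_0x_1+O(1)\,x_0^2 .
\]
Its pullback to $C$ is spanned by $(\xi-\xi_j)^2+O(\tau^2)$ and $(\xi-\xi_j)\,l_j(\xi)+O(\tau)$. This pullback tends to $(\xi-\xi_j)\,\C[\xi]_{\leq1}$, and consequently $U_j$ tends to $(\xi-\xi_j)^k\,\C[\xi]_{\leq k}$. The $\xi_j$ are the images of the general points $z_j$ under an affine map. So the limit tuple is good by Proposition \ref{osculating}, and the same is true of $(U_j)$ for small $\tau\neq0$.
\end{proof}

\section{Construction of the sheaves}\label{sheaves}

In this section we prove Theorem \ref{main}. We fix $X$ as in Proposition \ref{good} and work in its bounded derived category, where Serre duality reads $\Ext^p(P,P')^*=\Ext^{3-p}(P',P)$. An object $P$ is \emph{spherical} if $\RHom(P,P)=\C\oplus\C[-3]$. By Seidel and Thomas \cite{ST}, the twist
\[
T_P(P'):=\operatorname{Cone}\big(\RHom(P,P')\otimes P\to P'\big)
\]
in a spherical object is an autoequivalence.

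\subsection{Rigidity}

We first encode the tuple $(U_j)$ in a single spherical object. Put
\[
M_j:=\cO_{S_j}(kF_j-e_{jj}),\qquad M:=\Big[\bigoplus_jM_j\longrightarrow\cO_C(2k)\Big],
\]
where the complex sits in degrees $-1,0$ and the map is restriction to $C$. This map is surjective. If $\cK$ denotes its kernel, then $M\cong\cK[1]$.

\begin{lemma}\label{M}
The object $M$ is spherical. We have $\RG(M)=W$ and $\RG(M(E_i))=W/U_i$, both in degree zero, and the natural map between them is the projection.
\end{lemma}

\begin{proof}
For a sheaf $\cG$ on $X$, the only non-zero sheaves $\mathcal{E}xt^p(M_j,\cG)$ occur for $p=0,1$. They are the kernel and the cokernel of $\cG\to\cG(S_j)$, tensored on $S_j$ with $M_j^{-1}$. For $\cG=M_j$ we get $\cO_{S_j}$ and $K_{S_j}$, so $M_j$ is spherical since $S_j$ is rational. For $\cG=M_i$ with $i\neq j$, Lemma \ref{geometry} gives $0$ and $\bigoplus_a\cO_{C_a}(-1)$. For $\cG=\cO_C(2k)$ we get $\cO_C$ and $\cO_C(-1)$. Hence
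\[
\RHom(M_j,M_i)=0\quad(i\neq j),\qquad\RHom(M_j,\cO_C(2k))=\C .
\]
It follows that $M=T_{M_5}\cdots T_{M_1}(\cO_C(2k))$. The sheaf $\cO_C(2k)$ is spherical because $C$ has normal bundle $\cO(-1)^2$. So $M$ is spherical.

The restriction $\RG(\cO_{S_j}(kF_j))\to\RG(\cO_{e_{jj}}(k))$ is an isomorphism, since $e_{jj}$ is a section of $\varphi_j$. Thus $\RG(M_j)=0$. For $i\neq j$ the quotient $M_j(E_i)/M_j$ is $\cO_{e_{ij}}(-1)$, so $\RG(M_j(E_i))=0$ as well. Finally $\RG(M_i(E_i))=U_i$, and $E_i$ does not meet $C$.
\end{proof}

Let $V\in\Sigma_n$, with $V_i$ and $R$ as in Lemma \ref{linear}. We define a complex in degrees $-1,0$ by
\[
N:=\Big[\bigoplus_iV_i\otimes\cO(-E_i)\longrightarrow V\otimes\cO\Big].
\]
The inclusions $V_i\subset H^0(M_i(E_i))$ and $V\subset H^0(\cO_C(2k))$ give a map of complexes $f:N\to M$. We complete it to a triangle
\begin{equation}\label{triangle}
N\xrightarrow{\ f\ }M\longrightarrow Q_V\longrightarrow N[1].
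\end{equation}

\begin{proposition}\label{rigid}
We have $\Ext^1(Q_V,Q_V)=0$. If $Q_V\cong Q_{V'}$, then $V=V'$.
\end{proposition}

\begin{proof}
The $E_i$ are disjoint rational surfaces, and $\RG(\cO)=\C\oplus\C[-3]$. The restriction sequences and Serre duality give
\[
\RG(\cO(-E_i))=\C[-3],\qquad\RG(\cO(E_i))=\C,\qquad\RG(\cO(E_i-E_j))=0\quad(i\neq j).
\]
So in degrees $\leq1$ the only hypercohomology of $N$ and of $N(E_i)$ is $H^0(N)=V$ and $H^0(N(E_i))=V/V_i$. On these spaces $f$ induces the inclusions into $W$ and $W/U_i$.

For $P=N$ and $P=M$ it follows that $\Hom(N,P)$ and $\Ext^1(N,P)$ are the kernel and the cokernel of
\begin{equation}\label{twoterm}
\Hom\big(V,H^0(P)\big)\longrightarrow\bigoplus_i\Hom\big(V_i,H^0(P(E_i))\big),
\end{equation}
and that $\Ext^p(N,M)=0$ for $p\geq2$. The map $f$ embeds the complex \eqref{twoterm} for $N$ into the one for $M$. The quotient is the map of Lemma \ref{linear}(2), which is bijective. Therefore composition with $f$ gives isomorphisms
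\[
\Ext^p(N,N)\xrightarrow{\ \sim\ }\Ext^p(N,M)\qquad(p=0,1).
\]
Write $Q=Q_V$. We conclude that $\Hom(N,Q)=0$ and, by Serre duality, that the map $\Ext^2(M,N)\to\Ext^2(N,N)$ induced by $f$ is injective.

The triangle \eqref{triangle} now gives an exact sequence and a commutative square
\[
\begin{array}{ccccccc}
0&\longrightarrow&\Ext^1(Q,Q)&\longrightarrow&\Ext^1(M,Q)&\longrightarrow&\Ext^1(N,Q)\\[2pt]
&&&&\downarrow&&\downarrow\\[2pt]
&&&&\Ext^2(M,N)&\longrightarrow&\Ext^2(N,N).
\end{array}
\]
The left vertical map is injective because $\Ext^1(M,M)=0$. As the lower map is injective too, so is $\Ext^1(M,Q)\to\Ext^1(N,Q)$. Hence $\Ext^1(Q,Q)=0$.

By Serre duality we also have $\Hom(M,N)=\Ext^1(M,N)=0$. So $\Hom(M,Q)\cong\Hom(M,M)$ is spanned by the map in \eqref{triangle}. We recover $V$ as the kernel of the induced map $W=H^0(M)\to H^0(Q)$.
\end{proof}

\subsection{Passing to sheaves}

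Since $\pr_i$ is surjective, we have $\sum_{j\neq i}V_j=V$ for every $i$. So the differential of $N$ is surjective, also along $E_i$, and $N\cong\cB[1]$ for the vector bundle
\[
\cB=\ker\Big(R\otimes\cO\xrightarrow{\ (\pr_i)\ }\bigoplus_iV_i\otimes\cO_{E_i}\Big)
\]
of rank $r$. The map $f$ comes from a map of sheaves $g:\cB\to\cK$. Near a general point $x\in S_j$ we have $\cB=R\otimes\cO$ and $\cK=M_j$, and the fiber of $g$ at $x$ is the functional
\begin{equation}\label{ev}
{\rm ev}_x:\ R\xrightarrow{\ \pr_j\ }V_j\subset H^0(\PP^1,\cO(k))\xrightarrow{\ \text{value at }\varphi_j(x)\ }\C .
\end{equation}
It is non-zero. Hence the cokernel of $g$ is supported in codimension at least two. We define
\[
\cF_V:=\mathrm{R}\mathcal{H}om(Q_V[-2],\cO),\qquad\cE_V:=\ker g .
\]

\begin{lemma}\label{sheaf}
The object $\cF_V$ is a torsion-free sheaf of rank $r$, and its dual sheaf is $\cE_V$. We have $\ch(\cF_V)=n\gamma+\gamma_0$ with classes $\gamma,\gamma_0$ independent of $n$ and $V$, and $\|\cF_V\|=O(n)$.
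\end{lemma}

\begin{proof}
The object $Q_V[-2]$ is the complex $[\cB\to\cK]$ in degrees $0,1$. The torsion sheaf $\cK$ is the kernel of a surjection from a sheaf of projective dimension one to a sheaf of projective dimension two. So it has projective dimension one, and its derived dual is $\mathcal{E}xt^1(\cK,\cO)[-1]$. Thus $\cF_V$ is an extension of $\mathcal{E}xt^1(\cK,\cO)$ by $\cB^*$, and in particular a sheaf. By biduality, $\mathcal{E}xt^p(\cF_V,\cO)$ is $\ker g$ for $p=0$, the cokernel of $g$ for $p=1$, and zero for $p>1$. As this cokernel has codimension at least two, $\cF_V$ is torsion-free by \cite[Proposition 1.1.10]{HL}.

The sheaf $M_j$ is an extension of $k$ copies of $\cO_{F_j}(-1)$ by $\cO_{S_j}(-e_{jj})$, and $\cO_C(2k)$ is an extension of $2k$ copies of a skyscraper sheaf by $\cO_C$. Hence $Q_V$ and $\cF_V$ are iterated extensions of objects from a fixed finite list, with multiplicities that are affine-linear functions of $n$. This gives the last two claims.
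\end{proof}

\subsection{Stability}

With $A$ and $\varepsilon$ from Lemma \ref{geometry}, we choose the polarization
\[
H:=A+5\varepsilon h,
\]
and write $\deg D:=H^2\cdot D$. Since $h$ is trivial on $E_i$, we have $\deg E_i=\varepsilon$. Since $A$ and $h$ are nef, every effective divisor $D$ satisfies
\begin{equation}\label{degree}
\deg D\geq10\,\varepsilon\,(A\cdot h\cdot D).
\end{equation}

\begin{proposition}\label{stable}
For all sufficiently large $n$ and all $V\in\Sigma_n$, the sheaf $\cF_V$ is $H$-stable.
\end{proposition}

\begin{proof}
It suffices to show that the dual $\cE_V\subset R\otimes\cO$ is stable. With $\sigma:=\sum_j\deg S_j$ we have
\[
\deg\cE_V=-\frac{9r}{5}\,\varepsilon-\sigma .
\]
Suppose that $\cA\subset\cE_V$ has rank $0<\ell<r$ and $\deg\cA\geq\frac{\ell}{r}\deg\cE_V$. Let $\widetilde\cA$ be its saturation in $R\otimes\cO$. Outside a set of codimension two this is a subbundle, and it defines a map $\psi$ to $\Gr(\ell,R)$. We have $\det\widetilde\cA=\cO(-D)$, where $D\geq0$ is the pullback of a Pl\"ucker hyperplane. Put $d:=A\cdot h\cdot D$.

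We first show that
\begin{equation}\label{close}
\dim\big(\psi(x)\cap\psi(y)\big)\geq\ell-d
\end{equation}
for all $x,y$ in the domain of $\psi$. General members of $|A|$ and $|h|$ meet in a smooth irreducible curve $\Gamma$ inside this domain, and the pairs of points on such curves are dense in $X\times X$. By semicontinuity we may assume $x,y\in\Gamma$. Choose a complement $R''$ of $\psi(y)$ in $R$ which contains a complement of $\psi(x)\cap\psi(y)$ in $\psi(x)$. The determinant of $\widetilde\cA|_\Gamma\to(R/R'')\otimes\cO_\Gamma$ is a section of a line bundle of degree $d$. It is non-zero at $y$, and it vanishes at $x$ to order at least $\ell-\dim(\psi(x)\cap\psi(y))$. This proves \eqref{close}.

The torsion sheaf $\widetilde\cA/\cA$ has multiplicity at least $\dim\pr_i(\psi(x))$ along $E_i$, where $x\in E_i$ is general. By \eqref{close} this is at least $\dim\pr_i(\psi(y))-d$, for one fixed point $y$. By \eqref{margin}, the five multiplicities add up to at least
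\[
\frac{9\ell}{5}+\frac{\ell(r-\ell)}{9r}-5d .
\]
Let $I$ be the set of those $j$ for which ${\rm ev}_x$ is non-zero on $\psi(x)$ for general $x\in S_j$. For $j\in I$, the multiplicity of $\widetilde\cA/\cA$ along $S_j$ is at least one. Therefore
\[
\deg\cA\leq-\deg D-\varepsilon\Big(\frac{9\ell}{5}+\frac{\ell(r-\ell)}{9r}-5d\Big)-\sum_{j\in I}\deg S_j .
\]
By \eqref{degree} we have $5\varepsilon d\leq\frac12\deg D$. Our assumption on $\cA$ thus gives
\[
\frac12\deg D+\varepsilon\,\frac{\ell(r-\ell)}{9r}+\sum_{j\in I}\deg S_j\leq\frac{\ell}{r}\,\sigma<\sigma .
\]
We read off that $\deg D<2\sigma$, that $r-\ell\leq9\sigma/\varepsilon$, and that some index $j$ is not in $I$.

Effective divisors of bounded degree form a bounded family. So $h^0(\cO(D))\leq h_0$ for a constant $h_0$ depending only on $X$ and $H$. Consider the annihilators $\psi(x)^\perp\subset R^*$, which have dimension $r-\ell$. Their Pl\"ucker vectors span a space of dimension at most $h_0$, so at most $h_0$ of them suffice to span it. Let $T\subset R^*$ be the sum of the corresponding annihilators. All the Pl\"ucker vectors lie in $\bigwedge^{r-\ell}T$. Hence $\psi(x)^\perp\subset T$ for every $x$, and $\dim T\leq9\sigma h_0/\varepsilon$.

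For $j\notin I$ and general $x\in S_j$, the functional ${\rm ev}_x$ lies in $\psi(x)^\perp\subset T$. By \eqref{ev} and the surjectivity of $\pr_j$, these functionals span a space of dimension $\dim V_j=9n$. Thus $n\leq\sigma h_0/\varepsilon$, and for larger $n$ no such $\cA$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Derived duality is an anti-equivalence. So by Proposition \ref{rigid} the sheaves $\cF_V$ with $V\in\Sigma_n$ are rigid and pairwise non-isomorphic. Their rank and Chern character are given by Lemma \ref{sheaf}, they are stable for large $n$ by Proposition \ref{stable}, and Lemma \ref{count} bounds their number.
\end{proof}

\section{The upper bound}\label{upper}

The lower bound in Theorem \ref{twosided} follows from the above, since $\|\cF_V\|=O(n)$. For the upper bound, let $X$ be any smooth projective threefold. By \cite[Theorem 4]{Orlov}, every vector bundle $P$ is obtained from $\cO,\dots,\cO(3)$ by finitely many shifts, cones and direct summands. Hence
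\begin{equation}\label{size}
\dim H^*(X,\cF\otimes P)=O_P(\|\cF\|).
\end{equation}
In particular $\|\cF\|$ is independent of $\cO(1)$ up to bounded factors, and it bounds the numerical class of $\cF$. The next lemma uses a truncated resolution of the diagonal, a device due to Kontsevich (see \cite{BvdB}).

\begin{lemma}\label{monad}
There are a finite set $\cS$ of vector bundles on $X$ and a constant $c_0$ with the following property. For every coherent sheaf $\cF$ there is a complex $K^\bullet$ in degrees $[-c_0,c_0]$, whose terms are direct sums of at most $c_0\|\cF\|$ members of $\cS$, such that $\mathcal{H}^0(K^\bullet)\cong\cF$ and $\mathcal{H}^p(K^\bullet)=0$ for $p=-1$ and for $p>0$.
\end{lemma}

\begin{proof}
Choose an exact sequence $P_5\to\dots\to P_0\to\cO_\Delta\to0$ on $X\times X$, where $P_l$ is a sum of copies of $\cO(-a_l)\boxtimes\cO(-a_l)$. Let $\Psi(\cF)$ be the Fourier--Mukai transform of $\cF$ with kernel $[P_5\to\dots\to P_0]$. This kernel differs from $\cO_\Delta$ by a sheaf in degree $-5$, and $\dim X=3$. So $\Psi(\cF)$ has the required cohomology sheaves in degrees $\geq-1$.

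The object $\Psi(\cF)$ is built in six steps. In step $l$ one takes the cone of a morphism from a sum of shifts of $\cO(-a_l)$ to the object already built. The shifts are bounded, and by \eqref{size} there are $O(\|\cF\|)$ summands. Suppose that the object already built is represented by a bounded complex whose terms are sums of $O(\|\cF\|)$ members of a finite set $\cS'$ of vector bundles, independent of $\cF$. Choose a finite resolution of $\cO(-a_l)$ by vector bundles $P$ with $\Ext^{>0}(P,P')=0$ for all $P'\in\cS'$. To get one, resolve by sums of very negative line bundles and stop at the third syzygy. In terms of this resolution the morphism is a map of complexes. Its cone is again a complex of the required kind, for a larger finite set which is still independent of $\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twosided}]
Consider the rigid sheaves with $\|\cF\|\leq n$, and choose for each a complex as in Lemma \ref{monad}. There are only polynomially many possibilities for the terms $K^p$, so we may fix them. The differentials then form an affine scheme $T$, which is defined by $O(n^2)$ quadratic equations in $O(n^2)$ variables. By B\'ezout's inequality \cite[Example 12.3.1]{Fulton}, $T$ has at most $2^{O(n^2)}$ irreducible components.

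Let $t\in T$ belong to a rigid sheaf $\cF$. Near $t$, the universal complex is exact in positive degrees. So its cycles in degree zero form a vector bundle, compatibly with base change. Since the complex at $t$ is also exact in degree $-1$, the local criterion of flatness shows that the sheaves $\mathcal{H}^0$ form a flat family near $t$. As $\cF$ is rigid, they are isomorphic to $\cF$ on a Zariski neighborhood of $t$. Non-isomorphic rigid sheaves therefore lie on different irreducible components of $T$. Hence there are at most $\exp(O(n^2))$ of them.
\end{proof}

\end{document}
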